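\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\FLCA}{\mathbf{FLCA}}
\newcommand{\BW}{B_{\hat{W}_F}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\cond}{(\overline{L})_{\mathrm{cond}}}
\newcommand{\RHom}{R\underline{\Hom}}
\newcommand{\RG}{R\mathbf{\Gamma}}
\newcommand{\lca}{\mathrm{lca}}
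\newcommand{\nh}{\mathrm{nh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of duality for the condensed Weil cohomology of $1$-motives over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Artusa's Pontryagin duality for the condensed cohomology of the Weil group of a $p$-adic field with coefficients in a $1$-motive. Removing a lattice in a Lie algebra, and the dual of a second such lattice, leaves a complex of discrete abelian groups. An Euler characteristic count shows that this complex is perfect. The duality can then be tested modulo each prime, where it is Tate's duality for finite modules. Duality for tori and for abelian varieties is not assumed.
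\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $F$ be an extension of $\Q_p$ of finite degree $d$, with absolute Galois group $G_F$. The cohomology of finite $G_F$-modules is controlled by the following theorem of Tate (see \cite[I.2.1, I.2.3, I.2.8]{ADT}).

\begin{thmx}\label{thm:tate}
Let $N$ be a finite $G_F$-module killed by $n$. The groups $\H^q(G_F,N)$ are finite and vanish for $q\ge 3$, and the cup-product
\[
\H^q(G_F,N)\times \H^{2-q}(G_F,\Hom(N,\mu_n))\rightarrow \H^2(G_F,\mu_n)\cong\Z/n
\]
is perfect. If $n=\ell$ is prime, then $\sum_q(-1)^q\dim_{\F_\ell}\H^q(G_F,N)$ equals $-d\dim_{\F_p} N$ for $\ell=p$, and $0$ for $\ell\ne p$.
\end{thmx}

Our aim is to deduce Artusa's duality theorem for $1$-motives \cite{Ar25} directly from Theorem \ref{thm:tate}, by an argument which treats all $1$-motives at once.

Let $L$ be the completed maximal unramified extension of $F$, and let $W_F$ be the Weil group. Let $\MM=[Y\to E]$ be a $1$-motive over $F$, with Cartier dual $\MM^*=[Y^*\to E^*]$. The $\Lb$-points of $\MM$, with their $p$-adic topology, form a complex $\MM\cond$ of condensed abelian groups on which $W_F$ acts, that is, a complex in the classifying topos $\BW$. We denote its condensed cohomology by
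\[
C(\MM)=\RG(\BW,\MM\cond),\qquad \HH^q(\MM)=\H^q(C(\MM)).
\]
The Poincar\'e biextension gives a cup-product pairing
\begin{equation}\label{eq:Zpairing}
C(\MM)\otimes^L C(\MM^*)\rightarrow \HH^1(\Gm)=\Z.
\end{equation}
Write $C(\MM^*;\R/\Z)$ for the $\R/\Z$-twist of $C(\MM^*)$, and $\HH^q(\MM^*;\R/\Z)$ for its cohomology groups. The superscripts $\lca$ and $\nh$ denote the maximal locally compact quotient and its kernel, and $\FLCA$ is the category of locally compact abelian groups of finite ranks. We prove the main theorem of \cite{Ar25} in full.

\begin{mainthm}
The complexes $C(\MM)$ and $C(\MM^*;\R/\Z)$ belong to $\DD^{\mathrm b}(\FLCA)$, and the pairing
\[
C(\MM)\otimes^L C(\MM^*;\R/\Z)\rightarrow\R/\Z
\]
deduced from \eqref{eq:Zpairing} is perfect. It induces perfect pairings in $\FLCA$
\begin{align*}
\HH^{-1}(\MM)\otimes\HH^{1}(\MM^*;\R/\Z)^{\lca}&\rightarrow\R/\Z,\\
\HH^{0}(\MM)^{\lca}\otimes\HH^{0}(\MM^*;\R/\Z)&\rightarrow\R/\Z,\\
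\HH^{1}(\MM)\otimes\HH^{-1}(\MM^*;\R/\Z)&\rightarrow\R/\Z,
\end{align*}
and a perfect pairing $\HH^{0}(\MM)^{\nh}\otimes^L\HH^{1}(\MM^*;\R/\Z)^{\nh}[-1]\rightarrow\R/\Z$ in $\DD^{\mathrm b}(\FLCA)$.
\end{mainthm}

Modulo a prime, \eqref{eq:Zpairing} is the pairing of Theorem \ref{thm:tate}. This alone does not prove that it is perfect, since a nonzero group such as $\Q_p$ can vanish modulo every prime. It would suffice for perfect complexes of abelian groups, and we reduce to that case. Choose open subgroups $\Lambda\subset E(F)$ and $\Lambda'\subset E^*(F)$ which are free $\Z_p$-modules. They are orthogonal for degree reasons, so the pairing descends to complexes $P$ and $P'$ which play the roles of $\Lambda'^{\perp}/\Lambda$ and $\Lambda^{\perp}/\Lambda'$. These complexes are discrete. Duality modulo primes forces their cohomology to be finitely generated, except for a possible divisible subgroup in degree $1$. Such a subgroup would make the Euler characteristics over $\Q$ and over some $\F_\ell$ differ. But all these Euler characteristics are zero.

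\subsection{Relation with previous work}

Tate \cite{WC} proved a duality for the Galois cohomology of abelian varieties. Harari and Szamuely \cite{HS} combined it with Tate--Nakayama duality to treat $1$-motives, after suitable completions. Karpuk \cite{Kar1,Kar2} studied tori and abelian varieties with $W_F$ in place of $G_F$, without topologies. The condensed statement underlying Theorem \ref{thm:main} is the following.

\begin{thmx}[Suzuki, Artusa]\label{thm:known}
The pairing \eqref{eq:Zpairing} is perfect.
\end{thmx}

We know of two proofs. Suzuki \cite[\S10]{Suz} obtains it from his duality theory over the ind-rational pro-\'etale site of the residue field, and identifies his complexes with $C(\MM)$ in \cite[Appendix B]{Ar25}. His result also covers local fields of positive characteristic, which we do not consider.

Artusa \cite{Ar25} argues by d\'evissage along the weight filtration. For tori he uses his duality theorem with locally compact coefficients \cite[Theorem 4.27]{Ar24}. For abelian varieties he uses Tate's theorem \cite{WC} and Karpuk's comparison of Weil and Galois cohomology. He determines the topology of the cohomology groups by means of N\'eron models and Greenberg's theorems, and he proves that the condensed pairing respects the weight filtration.

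None of these steps is needed here, and no result of \cite{Ar25} is used. Our inputs are Theorem \ref{thm:tate} and the standard facts stated in Section \ref{sec:prelim} and Appendix \ref{app}. The torus inside $E$ enters two finiteness arguments, but the pairing is never decomposed.

Several ingredients are borrowed. The definitions, including the condensed Poincar\'e biextension and the $\nh$--$\lca$ decomposition, are Artusa's. The lattice $\Lambda$ goes back to Mattuck \cite{Mat}. Comparing its rank with the Euler characteristic is Tate's method for abelian varieties, as presented in \cite[I.3]{ADT}; a similar count appears in \cite[Proposition 3.8]{BK}. Treating rational and torsion coefficients separately, and testing perfect complexes modulo primes, are common in Weil-\'etale cohomology \cite{Gei,GM}. The passage to $\Lambda'^\perp/\Lambda$ is the usual reduction of a bilinear form; compare the orthogonal local conditions of \cite{Nek}. What we add is the use of this reduction with integral condensed coefficients, together with the criterion of Lemma \ref{lem:criterion}.

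\subsection{Outline}

In Section \ref{sec:real} we recall the realisation and compute $C(\MM)$ modulo $n$. In Section \ref{sec:structure} we show that $C(\MM)/\Lambda$ is discrete, and we deduce an explicit three-term model of $C(\MM)$. In Section \ref{sec:duality} we prove Theorem \ref{thm:known}, and then read Theorem \ref{thm:main} off the model. The condensed pairing is constructed in Appendix \ref{app}.

\subsection{Preliminaries and notation}\label{sec:prelim}

\subsubsection{Complexes}
For a complex $C$ we put $C/n=C\otimes^L\Z/n$ and $C_\Q=C\otimes\Q$. For a group $H$, the kernel of multiplication by $n$ is ${}_nH$. The Euler characteristic of a complex of vector spaces is denoted by $\chi$. A complex of abelian groups is \emph{perfect} if it is bounded with finitely generated cohomology. A pairing is \emph{perfect} if both adjoint maps are equivalences.

\subsubsection{Condensed Mathematics}
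Let $\CC$ be the topos of $\kappa$-condensed sets, for a fixed uncountable strong limit cardinal $\kappa>\aleph_1$ \cite{LCM}, and let $\DD(\CC)$ be the derived $\infty$-category of its abelian objects. The letter $S$ denotes a $\kappa$-small extremally disconnected set. On abelian objects, the functors $A\mapsto A(S)$ are jointly conservative and commute with limits and colimits. We identify a topological group with the associated condensed group.

The functor $\DD(\Z)\to\DD(\CC)$ is $t$-exact, monoidal, fully faithful and left adjoint to $C\mapsto C(*)$. The complexes in its image are called \emph{discrete}. They are stable under fibres, cofibres and colimits. We put
\[
C^D=\RHom(C,\Z),\qquad C^\vee=\RHom(C,\R/\Z).
\]

\subsubsection{Locally compact abelian groups}
A locally compact abelian group $A$ has \emph{finite ranks} if $\Hom(A,\R)$ and $\Hom(\R,A)$ are finite-dimensional and multiplication by each prime is strict with finite kernel and cokernel. These groups are stable under closed subgroups, quotients by them, and Pontryagin duality \cite[\S2]{HoS}.

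The category $\DD^{\mathrm b}(\FLCA)$ embeds in $\DD(\CC)$ as a full stable subcategory, compatibly with $\RHom$, and on it $(-)^\vee$ is termwise Pontryagin duality. Moreover $\RHom(A,\R)=0$ if $A$ is compact or discrete torsion. For these foundations see \cite[Lecture IV]{LCM} and \cite[\S4.1]{Ar24}. The sequence $0\to\Z\to\R\to\R/\Z\to0$ then gives, for $\Lambda\cong\Z_p^a$,
\begin{equation}\label{eq:lattice}
\Lambda^D=\Lambda^\vee[-1]\cong(\Q_p/\Z_p)^a[-1],\qquad \Lambda\xrightarrow{\ \sim\ }\Lambda^{DD}.
\end{equation}
The derived tensor product of \cite{HoS} is defined by $C\otimes^L_{\FLCA}C'=\RHom(C,C'^\vee)^\vee$. Thus the \emph{$\R/\Z$-twist} of $C$ is
\begin{equation}\label{eq:twist}
C\otimes^L_{\FLCA}\R/\Z=(C^D)^\vee.
\end{equation}

Let $H$ be the condensed cokernel of a morphism $f\colon A\to B$ of $\FLCA$. We put $H^{\lca}=B/\overline{f(A)}$ and $H^{\nh}=\ker(H\to H^{\lca})$. Every map from $H$ to a locally compact group factors uniquely through $H^{\lca}$, so both objects depend only on $H$.

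\subsubsection{The Weil group}
Let $\varphi$ be the Frobenius automorphism of $L$, let $\Lb\supset\overline F$ be algebraic closures, and let $I=\mathrm{Gal}(\Lb/L)$. Then $W_F$ is the group of automorphisms of $\Lb$ which induce an integer power of $\varphi$ on $L$. All $W_F$-sets and $W_F$-modules are assumed to have open stabilisers. The Hochschild--Serre formula reads
\begin{equation}\label{eq:HS}
R\Gamma(W_F,N)=\fib\bigl(R\Gamma(I,N)\xrightarrow{1-\varphi}R\Gamma(I,N)\bigr).
\end{equation}
For a finite $G_F$-module $N$ the same formula computes $R\Gamma(G_F,N)$ \cite[XIII, \S1]{LF}, so restriction from $G_F$ to $W_F$ is an equivalence in that case.

We have $\H^q(I,\Lb^\times)=0$ for $q>0$ \cite[X, \S7]{LF}, and $1-\varphi$ is surjective on $\OO_L^\times$ \cite[V, Lemma 2.1]{Neu}. By \eqref{eq:HS}, the valuation therefore gives
\begin{equation}\label{eq:Gm}
\H^1(W_F,\Lb^\times)=\Z,\qquad\text{and}\qquad \H^q(W_F,\Lb^\times)=0\quad(q\ge2).
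\end{equation}

\subsubsection{\texorpdfstring{$1$}{1}-motives}
In a $1$-motive $\MM=[Y\to E]$, the group $Y$ is an \'etale lattice of rank $r$, placed in degree $-1$, and $E$ is an extension of an abelian variety $A$ by a torus $T$. The Cartier dual of $\MM/T=[Y\to A]$ is $E^*$, which has dimension $r+\dim A$. We have $\MM(\overline F)/n=\MM_n[1]$, where the finite $G_F$-module $\MM_n$ is an extension of $Y/nY$ by ${}_nE$. In particular, for $\ell$ prime,
\begin{equation}\label{eq:dim}
\dim_{\F_\ell}\MM_\ell=r+2\dim A+\dim T=\dim E+\dim E^*.
\end{equation}
The Poincar\'e biextension defines a morphism $\MM\otimes^L\MM^*\to\Gm[1]$ of complexes of fppf sheaves. Its reduction modulo $n$ is a perfect pairing
\begin{equation}\label{eq:weil}
\MM_n\otimes\MM_n^*\rightarrow\mu_n,
\end{equation}
the Weil pairing. See \cite[\S10.2]{Del} and \cite[\S1]{HS}.

\section{Condensed Weil-\'etale realisation}\label{sec:real}

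\subsection{Cohomology of the classifying topos}

By definition, $\BW$ is the limit of the topoi of condensed $W_F/U$-sets, where $U$ runs over the open subgroups of $I$ which are normal in $W_F$. An object is a system $(A_U)$ with $A_U=A_V^{U/V}$ for $V\subset U$. Passing to the union, we view it as a functor $S\mapsto A(S)$ with values in $W_F$-sets which sends finite disjoint unions to products. The functor $\RG(\BW,-)$ is the derived functor of $A\mapsto A^{W_F}$. A $W_F$-module $N$ defines the \emph{constant} object $S\mapsto\Cont(S,N)$.

\begin{lem}\label{lem:sections}
Let $A$ be an abelian object of $\BW$.
\begin{enumerate}[(i)]
\item We have $\RG(\BW,A)(S)=R\Gamma(W_F,A(S))$, and likewise for bounded complexes.
\item The natural map $\fib(1-\varphi\colon A^I\to A^I)\to\RG(\BW,A)$ is an equivalence after tensoring with $\Q$.
\item If $A$ is constant with value $N$, then $\RG(\BW,A)$ is the discrete complex $R\Gamma(W_F,N)$.
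\end{enumerate}
\end{lem}

\begin{proof}
The exact functor $A\mapsto A(S)$ has the exact left adjoint $N\mapsto N\otimes\Z[S]$, so it preserves injective resolutions. This gives (i). If $A\to J$ is an injective resolution, then \eqref{eq:HS}, applied for each $S$, shows that $J^{W_F}\simeq\fib(1-\varphi\colon J^I\to J^I)$. The map $A^I\to J^I$ is a rational equivalence, because the higher cohomology of the profinite group $I$ is torsion. This gives (ii). Finally $R\Gamma(W_F,-)$ commutes with filtered colimits by \eqref{eq:HS}, and $\Cont(S,N)$ is the colimit of the modules $N^{S_i}$ over the finite quotients $S_i$ of $S$. This gives (iii).
\end{proof}

\subsection{Realisation of \texorpdfstring{$1$}{1}-motives}

For an $F$-scheme $X$ locally of finite type, the realisation $X\cond$ is the object
\[
S\longmapsto\varinjlim_{K}\Cont(S,X(K))
\]
of $\BW$. Here $K$ runs over the finite extensions of $L$ in $\Lb$, and $X(K)$ has the topology coming from $K$. Realisation preserves fibre products, and \'etale group schemes have constant realisations. The $I$-invariants of $X\cond$ are $X(L)$, and its $W_F$-invariants are $X(F)$. A $1$-motive is realised term by term. We use the notation $C(G)=\RG(\BW,G\cond)$ also for commutative group schemes $G$.

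The next lemma is a variant of the local section argument of \cite[Appendix A]{Ar25}. Suzuki proves a more general exactness statement in \cite[Appendix B]{Ar25}.

\begin{lem}\label{lem:lift}
If $X\to X'$ is a smooth surjection of smooth $F$-schemes, then $X\cond\to X'\cond$ is surjective on every $S$.
\end{lem}

\begin{proof}
Let $g\colon S\to X'(K)$ be continuous and let $s\in S$. The point $g(s)$ lifts to $X(K_s)$ for some finite extension $K_s/K$. By the implicit function theorem, $X(K_s)\to X'(K_s)$ has a continuous section near $g(s)$. So $g$ lifts on a clopen neighbourhood of $s$. Finitely many such neighbourhoods cover $S$. Make them disjoint, and take the compositum of the corresponding fields.
\end{proof}

\begin{cor}\label{cor:modn}
We have $\MM\cond/n=\MM_n[1]$. Hence $C(\MM)/n=R\Gamma(G_F,\MM_n)[1]$ is discrete, and there are exact sequences
\begin{equation}\label{eq:kummer}
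0\to\HH^{q-1}(\MM)/n\HH^{q-1}(\MM)\to\H^q(G_F,\MM_n)\to{}_n\HH^q(\MM)\to0.
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{lem:lift}, multiplication by $n$ is surjective on $E\cond$. Its kernel and $Y\cond$ are constant. So the map from the constant complex $\MM(\overline F)$ to $\MM\cond$ is an equivalence modulo $n$. Now apply Lemma \ref{lem:sections}(iii) and the comparison of $G_F$ with $W_F$.
\end{proof}

\section{Condensed structures on cohomology groups}\label{sec:structure}

The following theorem says that a single lattice carries all the topology of $C(\MM)$.

\begin{thm}\label{thm:structure}
There is an open subgroup $\Lambda\cong\Z_p^{d\dim E}$ of $E(F)$ such that the cofibre $Q$ of $\Lambda\to C(E)\to C(\MM)$ has the following properties.
\begin{enumerate}[(a)]
\item $Q$ is discrete and concentrated in degrees $-1,0,1$.
\item $\H^{-1}(Q)$ and $\H^0(Q)$ are finitely generated, and the first is free.
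\item $Q_\Q$ has finite-dimensional cohomology, and $\chi(Q_\Q)=0$.
\end{enumerate}
\end{thm}

\subsection{Coefficients in semiabelian varieties}

\begin{lem}\label{lem:semiab}
There is an open subgroup $\Lambda\cong\Z_p^{d\dim E}$ of $E(F)$ such that $Q_E=\cofib(\Lambda\to C(E))$ is discrete. The group $\H^0(Q_E)=E(F)/\Lambda$ is finitely generated, the complex $(Q_E)_\Q$ lies in degrees $0$ and $1$, and its two cohomology groups are isomorphic.
\end{lem}

\begin{proof}
In local coordinates defined over $F$, the exponential of $E$ is given by power series with coefficients in $F$. It identifies a small ball $p^m\OO_L^{\dim E}$ in $\mathrm{Lie}(E)\otimes_FL$ with an open subgroup $U$ of $E(L)$ \cite[III, \S7]{Bou}, compatibly with $\varphi$. Put $\Lambda=U\cap E(F)\cong\OO_F^{\dim E}$.

The image of $\Lambda$ in the compact group $A(F)$ is open, since $E\to A$ is smooth. So $T(F)\to E(F)/\Lambda$ has finite cokernel. If $F'$ splits $T$, then $T(F)$ is closed in $(F'^\times)^{\dim T}$, so it is an extension of a finitely generated group by a compact group. Its image in the discrete group $E(F)/\Lambda$ is thus finitely generated. Hence so is $E(F)/\Lambda$.

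Let $\overline k$ be the residue field of $L$, and let $\pi$ be a uniformiser of $F$. The $\OO_F$-linear map $1-\varphi$ is surjective on $\Cont(S,\OO_L)$. Indeed this module is $\pi$-adically complete, and $1-\varphi$ is surjective on its reduction, the locally constant functions $S\to\overline k$. Hence $\Lambda=\fib(1-\varphi\colon U\to U)$ in $\DD(\CC)$. Put $V=E(L)/U$, a discrete group. Lemma \ref{lem:sections}(ii) gives
\[
(Q_E)_\Q\simeq\fib(1-\varphi\colon V_\Q\to V_\Q).
\]
In particular $(Q_E)_\Q$ is discrete. Each $Q_E/n$ is discrete by Corollary \ref{cor:modn}, and so is their colimit $Q_E\otimes^L\Q/\Z$. Therefore the fibre $Q_E$ of $(Q_E)_\Q\to Q_E\otimes^L\Q/\Z$ is discrete.

Finally, $\varphi^{j!}(x)\to x$ as $j\to\infty$ for every $x\in L$, because $\varphi$ is an isometry and the maximal unramified extension of $F$ is dense in $L$. Using affine charts over $F$, we get the same for $x\in E(L)$. So $\varphi$ has finite orbits on $V$, and $V_\Q$ is a union of representations of finite cyclic groups. The natural map from the kernel of $1-\varphi$ on $V_\Q$ to its cokernel is therefore bijective.
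\end{proof}

\subsection{Coefficients in \texorpdfstring{$1$}{1}-motives}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $\Lambda$ as in Lemma \ref{lem:semiab}. There is a fibre sequence
\[
C(Y)\rightarrow Q_E\rightarrow Q.
\]
The complex $C(Y)=R\Gamma(W_F,Y)$ is discrete. The group $\H^1(I,Y)$ is finite by inflation--restriction, since a profinite group has no nonzero continuous homomorphism to $Y$. By \eqref{eq:HS}, the groups $\H^0(W_F,Y)$ and $\H^1(W_F,Y)$ are finitely generated, and $C(Y)_\Q$ is the fibre of an endomorphism of the finite-dimensional space $Y^I_\Q$. Together with Lemma \ref{lem:semiab}, this shows that $Q$ is discrete and lies in degrees $\ge-1$, that (b) and (c) hold, and that $\H^q(Q)$ is torsion for $q\ge2$.

It remains to show that these torsion groups vanish. For $q\ge1$ the group $\HH^q(\MM)=\H^q(Q)$ is discrete, so it equals $\H^q(W_F,\MM(\Lb))$. Since $\H^q(G_F,\MM_n)=0$ for $q\ge3$, the sequences \eqref{eq:kummer} show that $\HH^q(\MM)=0$ for $q\ge3$ and that $\HH^2(\MM)$ is divisible. So it suffices to prove that $\HH^2(\MM)$ has finite exponent. Consider the exact sequence of abstract groups
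\[
\HH^2(T)\rightarrow\HH^2(\MM)\rightarrow\HH^2(\MM/T).
\]
If $F'$ splits $T$, the first group is killed by $[F':F]$, by restriction--corestriction and \eqref{eq:Gm} for $F'$. The third group is torsion. Its $n$-torsion is a quotient of $\H^2(G_F,(\MM/T)_n)$, which is dual to ${}_nE^*(F)$ by Theorem \ref{thm:tate} and \eqref{eq:weil}. The torsion subgroup of $E^*(F)$ is finite, since by Lemma \ref{lem:semiab} it embeds in a finitely generated group. Hence $\HH^2(\MM/T)$ is finite.
\end{proof}

For $\MM=\Gm$, the theorem and \eqref{eq:Gm} show that the top cohomology group of $C(\Gm)$ is the discrete group $\HH^1(\Gm)=\Z$. We obtain the trace map $\mathrm{tr}\colon C(\Gm)[1]\to\Z$.

\begin{cor}\label{cor:model}
The complex $C(\MM)$ is represented by a complex in $\FLCA$, in degrees $-1,0,1$, of the form
\[
\Z^a\xrightarrow{\ \partial\ }\Z^b\oplus\Lambda\xrightarrow{\ 0\ }\HH^1(\MM),
\]
with $\HH^1(\MM)$ discrete.
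\end{cor}

\begin{proof}
A complex of abelian groups is the sum of its shifted cohomology groups. So (a) and (b) give $Q\simeq[\Z^a\to\Z^b]\oplus\HH^1(\MM)[-1]$, with the bracket in degrees $-1,0$. Now $C(\MM)$ is the cofibre of a map $Q[-1]\to\Lambda$. As $Q$ is discrete, this is by adjunction a map in $\DD(\Z)$ to the abstract group $\Lambda$. It vanishes on the second summand because $\Ext^2_\Z=0$, and on the first it is given by a homomorphism $\Z^a\to\Lambda$. Its cone is the displayed complex. The group $\HH^1(\MM)$ has finite ranks by (c) and \eqref{eq:kummer}.
\end{proof}

\section{Duality}\label{sec:duality}

\subsection{Duality with values in \texorpdfstring{$\Z$}{Z}}

The Poincar\'e biextension defines a morphism $\psi\colon\MM\cond\otimes^L\MM^*\cond\to\Gm\cond[1]$, whose reduction modulo $n$ is the Weil pairing (Proposition \ref{prop:biext}). The pairing \eqref{eq:Zpairing} is the cup-product attached to $\psi$, followed by $\mathrm{tr}$. We now prove Theorem \ref{thm:known}.

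\begin{thm}\label{thm:Z}
For every $1$-motive $\MM$ over $F$, the pairing \eqref{eq:Zpairing} is perfect.
\end{thm}

The proof rests on a statement about abstract abelian groups.

\begin{lem}\label{lem:criterion}
Let $P\otimes^LP'\to\Z$ be a pairing of bounded complexes of abelian groups. Suppose that its reduction modulo every prime $\ell$ is a perfect pairing of complexes with finite cohomology. Suppose also that $P$ satisfies the following conditions, and that $P'$ does too.
\begin{enumerate}[(i)]
\item $\H^q(P)$ is finitely generated for $q\le0$, and is $p$-primary torsion for $q\ge2$.
\item $P_\Q$ has finite-dimensional cohomology, and $\chi(P_\Q)=\chi(P/\ell)$ for every prime $\ell$.
\end{enumerate}
Then $P$ and $P'$ are perfect complexes, and the pairing is perfect.
\end{lem}

\begin{proof}
Put $R=R\Hom(P',\Z)$ and $\Theta=\cofib(P\to R)$. We have $\Theta/\ell=0$ for all $\ell$, so the groups $\H^q(\Theta)$ are $\Q$-vector spaces.

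Let $q\ge1$. The group $\H^q(R)$ is an extension of $\Hom(\H^{-q}(P'),\Z)$ by $\Ext(\H^{1-q}(P'),\Z)$, so it is finitely generated. Invert $p$ in the exact sequence
\[
\H^q(R)\rightarrow\H^q(\Theta)\rightarrow\H^{q+1}(P).
\]
The last term disappears, so the $\Q$-vector space $\H^q(\Theta)$ is finitely generated over $\Z[1/p]$. Hence it is zero.

It follows that $\H^q(P)$ embeds in $\H^q(R)$ for $q\ge2$, and so is finitely generated. The kernel $\Delta$ of $\H^1(P)\to\H^1(R)$ is a quotient of $\H^0(\Theta)$, so it is divisible, and hence a direct summand. Thus
\[
P\simeq P_0\oplus\Delta[-1],\qquad\text{with $P_0$ perfect.}
\]
A perfect complex has the same Euler characteristic over $\Q$ and over $\F_\ell$. For $\Delta[-1]$ these Euler characteristics are $-\dim_\Q\Delta_\Q$ and $\dim_{\F_\ell}{}_\ell\Delta$. By (ii) they are equal, so both vanish, for every $\ell$. Hence $\Delta=0$ and $P$ is perfect.

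By symmetry $P'$ is perfect. Then the $\Q$-vector spaces $\H^q(\Theta)$ are finitely generated groups, so $\Theta=0$. The other adjoint map is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Put $C=C(\MM)$ and $C'=C(\MM^*)$. Let $\Lambda\to C\to Q$ and $\Lambda'\to C'\to Q'$ be the fibre sequences of Theorem \ref{thm:structure}. We show that the map $\alpha\colon C\to C'^D$ given by the pairing is an equivalence. The argument applies equally with $C$ and $C'$ exchanged.

\medskip
\emph{Reduction modulo $\ell$.} Reduction modulo $\ell$ commutes with $\RG(\BW,-)$ and with cup-products. By Corollary \ref{cor:modn} and Proposition \ref{prop:biext}, the reduction of \eqref{eq:Zpairing} is therefore, up to signs, the cup-product
\[
R\Gamma(G_F,\MM_\ell)[1]\otimes_{\F_\ell} R\Gamma(G_F,\MM^*_\ell)[1]\rightarrow R\Gamma(G_F,\mu_\ell)[2]
\]
attached to the Weil pairing, followed by the reduction of $\mathrm{tr}$. The latter induces an isomorphism $\H^2(G_F,\mu_\ell)\cong\F_\ell$, by \eqref{eq:kummer} for $\Gm$. Since $C'^D/\ell$ is the $\F_\ell$-linear dual of $C'/\ell$, Theorem \ref{thm:tate} shows that $\alpha$ is an equivalence modulo $\ell$.

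\medskip
\emph{Removing the lattices.} We have a fibre sequence $Q'^D\to C'^D\to\Lambda'^D$. Let $N$ be the fibre of the composite $C\to C'^D\to\Lambda'^D$. Then $N$ is the fibre product of $C$ and $Q'^D$ over $C'^D$, so $N\to Q'^D$ has the same cofibre as $\alpha$.

By \eqref{eq:lattice}, $\Lambda'^D$ lies in degree $1$. Every map $\Lambda\to\Lambda'^D$ is thus zero, and $\Lambda\to C$ lifts to $N$. Let $\lambda$ be the composite $\Lambda\to N\to Q'^D$, and let $\lambda^t\colon Q'\to\Lambda^D$ be its transpose. Put
\[
P=\cofib(\Lambda\to N),\qquad P'=\fib(\lambda^t).
\]
Since $\Lambda=\Lambda^{DD}$, the map $\lambda$ is the dual of $\lambda^t$, so $\cofib(\lambda)=P'^D$. Dividing $N\to Q'^D$ by $\Lambda$, we obtain a map
\[
\beta\colon P\rightarrow P'^D\qquad\text{with}\qquad\cofib(\beta)\simeq\cofib(\alpha).
\]
The octahedral axiom for $\Lambda\to N\to C$, and the definition of $P'$, give fibre sequences
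\begin{equation}\label{eq:P}
P\rightarrow Q\rightarrow\Lambda'^D,\qquad P'\rightarrow Q'\rightarrow\Lambda^D.
\end{equation}
Thus $P$ and $P'$ are bounded and discrete, with finite cohomology modulo $\ell$. The map $\beta$ is adjoint to a pairing $P\otimes^LP'\to\Z$ in $\DD(\Z)$, which is perfect modulo every $\ell$ by the first step.

\medskip
\emph{Counting.} We check (i) and (ii) of Lemma \ref{lem:criterion} for $P$; the case of $P'$ is identical. By \eqref{eq:P} and Theorem \ref{thm:structure}, the group $\H^q(P)=\H^q(Q)$ is finitely generated for $q\le0$, the group $\H^2(P)$ is a quotient of $\Lambda'^\vee$, and $\H^q(P)=0$ for $q\ge3$. This gives (i). Next, $P_\Q=Q_\Q$ has Euler characteristic zero, and
\[
\chi(P/\ell)=\chi(C/\ell)-\chi(\Lambda/\ell)-\chi(\Lambda'^D/\ell).
\]
For $\ell\ne p$ all three terms vanish. For $\ell=p$, Theorem \ref{thm:tate}, Corollary \ref{cor:modn} and \eqref{eq:dim} give
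\[
\chi(P/p)=d(\dim E+\dim E^*)-d\dim E-d\dim E^*=0.
\]
This gives (ii). By Lemma \ref{lem:criterion}, $P'$ is perfect, so that $P'^D$ is the discrete complex $R\Hom(P',\Z)$, and $\beta$ is an equivalence. Hence so is $\alpha$.
\end{proof}

\begin{rmk}
The group $\H^2(P)$ is divisible and finitely generated, hence zero. So \eqref{eq:P} also shows that $\HH^1(\MM)$ is an extension of $(\Q_p/\Z_p)^{d\dim E^*}$ by a finitely generated group.
\end{rmk}

\subsection{Pontryagin duality}

By \eqref{eq:twist} we have $C(\MM^*;\R/\Z)=(C(\MM^*)^D)^\vee$. As in \cite[\S4.4]{Ar25}, the map $\alpha\colon C(\MM)\to C(\MM^*)^D$, followed by evaluation, defines a pairing
\begin{equation}\label{eq:RZpairing}
C(\MM)\otimes^LC(\MM^*;\R/\Z)\rightarrow\R/\Z.
\end{equation}

\begin{thm}\label{thm:main}
The pairing \eqref{eq:RZpairing} is a perfect pairing in $\DD^{\mathrm b}(\FLCA)$. It induces perfect pairings in $\FLCA$
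\begin{align*}
\HH^{-1}(\MM)\otimes\HH^{1}(\MM^*;\R/\Z)^{\lca}&\rightarrow\R/\Z,\\
\HH^{0}(\MM)^{\lca}\otimes\HH^{0}(\MM^*;\R/\Z)&\rightarrow\R/\Z,\\
\HH^{1}(\MM)\otimes\HH^{-1}(\MM^*;\R/\Z)&\rightarrow\R/\Z,
\end{align*}
and a perfect pairing $\HH^{0}(\MM)^{\nh}\otimes^L\HH^{1}(\MM^*;\R/\Z)^{\nh}[-1]\rightarrow\R/\Z$ in $\DD^{\mathrm b}(\FLCA)$.
\end{thm}

\begin{proof}
Put $C=C(\MM)$. By Theorem \ref{thm:Z}, the map $\alpha^\vee$ identifies $C(\MM^*;\R/\Z)$ with $C^\vee$, and \eqref{eq:RZpairing} with the evaluation pairing. This pairing is perfect by Pontryagin duality, since $C\in\DD^{\mathrm b}(\FLCA)$ by Corollary \ref{cor:model}.

Write the model of that corollary, and its dual, as
\[
C=[C^{-1}\xrightarrow{\partial}C^0\xrightarrow{0}C^1],\qquad
C^\vee=[(C^1)^\vee\xrightarrow{0}(C^0)^\vee\xrightarrow{\partial^\vee}(C^{-1})^\vee],
\]
both in degrees $-1,0,1$. Factor $\partial$ in $\FLCA$ as
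\[
C^{-1}\xrightarrow{\ s\ }C^{-1}/\ker\partial\xrightarrow{\ j\ }\overline{\partial(C^{-1})}\xrightarrow{\ i\ }C^0.
\]
Here $s$ is a quotient map, $j$ is injective with dense image, and $i$ is a closed embedding. Pontryagin duality exchanges quotient maps with closed embeddings, and injective maps with maps of dense image. So $\partial^\vee=s^\vee j^\vee i^\vee$ is a factorisation of the same kind. Taking kernels and cokernels in condensed abelian groups, we get
\begin{align*}
\H^{-1}(C)&=\ker s, & \H^1(C^\vee)^{\lca}&=\coker s^\vee,\\
\H^0(C)^{\nh}&=\coker j, & \H^1(C^\vee)^{\nh}&=\coker j^\vee,\\
\H^0(C)^{\lca}&=\coker i, & \H^0(C^\vee)&=\ker i^\vee,\\
\H^1(C)&=C^1, & \H^{-1}(C^\vee)&=(C^1)^\vee.
\end{align*}
In the first, third and fourth rows, the two groups lie in $\FLCA$ and are Pontryagin dual under evaluation. In the second row $j$ and $j^\vee$ are injective, so
\[
(\coker j)^\vee=\fib(j^\vee)=(\coker j^\vee)[-1].
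\]
This gives the four perfect pairings. They are the pairings induced on the graded pieces of the truncation filtrations of $C$ and $C^\vee$, refined by the subgroups $(-)^{\nh}$. In particular they do not depend on the model.
\end{proof}

\appendix
\section{Biextensions and pairings}\label{app}

In any topos, a biextension of a pair of two-term complexes $(K_1,K_2)$ by an abelian object $G$ determines a morphism $K_1\otimes^LK_2\to G[1]$, and this construction commutes with inverse images (\cite[VII, 3.6.5 and VIII, 2.4]{SGA7}, \cite[10.2.1]{Del}). The Poincar\'e biextension of $(\MM,\MM^*)$ consists of a $\Gm$-torsor $\mathcal P\to E\times E^*$ with two partial group laws, together with compatible trivialisations over $Y\times E^*$ and $E\times Y^*$. The pairing $\psi$ below is the one defined in \cite[Appendix A]{Ar25}.

\begin{prop}\label{prop:biext}
The realisation $\mathcal P\cond$ is a biextension of $(\MM\cond,\MM^*\cond)$ by $\Gm\cond$. The reduction modulo $n$ of the associated morphism
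\[
\psi\colon\MM\cond\otimes^L\MM^*\cond\rightarrow\Gm\cond[1]
\]
is the Weil pairing \eqref{eq:weil}.
\end{prop}

\begin{proof}
The map $\mathcal P\to E\times E^*$ is smooth and surjective, so its realisation is surjective by Lemma \ref{lem:lift}. All the other axioms of a biextension are expressed by fibre products, which realisation preserves.

By Corollary \ref{cor:modn}, the reduction of $\psi$ is a morphism $\MM_n[1]\otimes^L_{\Z/n}\MM^*_n[1]\to\mu_n[2]$. Its source lies in degrees $\le-2$, so it is determined by a bilinear map of constant objects $\MM_n\times\MM_n^*\to\mu_n$. This map can be computed at $S=*$. Evaluation at $*$ is a fibre functor of $\BW$. Likewise $X\mapsto X(\Lb)$ extends to a fibre functor of the fppf topos, since $\Lb$ is algebraically closed. These two functors send $\mathcal P\cond$ and $\mathcal P$ to the same biextension $\mathcal P(\Lb)$ of complexes of abstract groups. Hence the bilinear map is \eqref{eq:weil}.
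\end{proof}

\end{document}
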